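\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\Pn}{\mathcal P({}^nX)}
\newcommand{\PnY}{\mathcal P({}^nX;Y)}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal U}
\newcommand{\ul}[1]{\lim_{#1\to\U}}
\newcommand{\bk}{\mathbf k}
\DeclareMathOperator{\Lim}{Lim}

\title[The polynomial Lindenstrauss theorem]{A short proof of the polynomial Lindenstrauss theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Falc\'o has recently proved that, on any real or complex Banach space and in any degree, the homogeneous polynomials with norm attaining Aron--Berner extension are dense. We give a short, self-contained proof of this theorem and of its vector-valued version. The proof consists of one finite perturbation, Baire's theorem, and the expansion of a polynomial at an arithmetic mean. It shows in addition that these polynomials form a residual set, and it also applies to non-homogeneous polynomials.
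\end{abstract}

\maketitle

\section{Introduction}

By the Bishop--Phelps theorem \cite{BP}, every continuous linear functional on a Banach space is a limit of norm attaining ones. Lindenstrauss \cite{L} found that this fails for operators, and he proved a substitute which is valid between any two Banach spaces: the operators $T$ for which $T^{**}$ attains its norm are dense.

For homogeneous polynomials the Bishop--Phelps theorem fails even with scalar values \cite{JSP}, and one asks for the analogue of Lindenstrauss' result, with the Aron--Berner extension \cite{AB} in the role of $T^{**}$. Aron, Garc\'ia and Maestre \cite{AGM} obtained it for scalar polynomials of degree $2$ and left the higher degrees open. Choi, Lee and Song \cite{CLS} treated vector-valued polynomials of degree $2$, and Acosta, Garc\'ia and Maestre \cite{AcGM} treated multilinear mappings. Carando, Lassalle and Mazzitelli \cite{CLM} reached all degrees for domains whose dual is separable and has the approximation property.

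The problem was solved in full by Falc\'o \cite{F}, for scalar values and for values in an arbitrary Banach space. The purpose of this note is to give a simpler proof of both of his theorems (Theorems~\ref{thm:main} and~\ref{thm:vector}). The proof yields a dense $G_\delta$ set of polynomials with norm attaining extension. It also removes the hypotheses on the spaces from the results of Carando and Mazzitelli \cite{CM} on non-homogeneous polynomials and holomorphic mappings (Remark~\ref{rem:nonhom}).

In what follows $X$ and $Y$ are Banach spaces over $\K=\mathbb R$ or $\mathbb C$, assumed nonzero to avoid trivialities. The closed unit ball and the unit sphere of $X$ are $B_X$ and $S_X$. The continuous $n$-homogeneous polynomials $P:X\to\K$ form a Banach space $\Pn$ under the norm $\norm P=\sup_{x\in B_X}|P(x)|$; see \cite{Di}. We denote by $\check P$ the continuous symmetric $n$-linear form with $P(x)=\check P(x,\ldots,x)$, and by $\norm{\check P}$ the supremum of its modulus on $B_X^n$. For $\delta>0$ we consider the nonempty set of almost norming points
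\[
 M(P,\delta)=\{x\in B_X:\ |P(x)|>\norm P-\delta\}.
\]

The difficulty is that the extension of $P$ need not be weak-star continuous, so a weak-star cluster point of a maximizing sequence need not be norming. For instance, $P(x)=\sum_ix_i^2$ on $\ell_2$ takes the value $1$ at the unit vectors, which tend weakly to $0$. The averaging argument of Davie and Gamelin \cite{DG} indicates what is missing in this example: arithmetic means of the points should be almost norming too.

To produce such means we use the operators
\begin{equation}\label{eq:S}
 S_{u,f}(t)x=(1-t)x+tf(x)u
 \qquad(u\in S_X,\ f\in S_{X^*},\ 0\le t\le1).
\end{equation}
They have norm at most $1$, and $S_{u,f}(t)u=u$ when $f(u)=1$. The idea of perturbing $P$ by its compositions with these operators is Falc\'o's, and, as in \cite{F}, the norming point will be a limit of the vectors $u$ along an ultrafilter. The proof in \cite{F} builds an infinite sequence of perturbations by integral averages and propagates error estimates along chains of its stages. A geometric lemma, which compares the scalar factors $f(x)$ and then polarizes, converts these estimates into lower bounds for mixed values of the symmetric form.

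Two observations make those steps unnecessary. First, the property that $S_{u,f}(1),\allowbreak\ldots,\allowbreak S_{u,f}(1/k)$ send almost norming points to almost norming points holds on a whole ball of polynomials after a single perturbation. Baire's theorem then gives it for all $k$ at once. This way of using the sets $M(P,\delta)$ is familiar from the theory of strongly exposing operators; see \cite{Bo} and \cite[\S1.2]{JMR}, and see \cite{PZ} for a variational approach to norm attaining adjoints. Second, composing operators \eqref{eq:S} with the parameters $1,\frac12,\ldots,\frac1N$ produces exactly an arithmetic mean of $N$ multiples of the vectors $u$. All we need to know about the scalar factors is that their moduli are at most $1$.

\section{The scalar-valued case}

The canonical, or Aron--Berner, extension of $P\in\Pn$ is the $n$-homogeneous polynomial on $X^{**}$ obtained by applying $z\in X^{**}$ to the variables of $\check P$ one at a time:
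\[
 \widetilde P(z)=z\bigl(x_1\mapsto z\bigl(x_2\mapsto\cdots z\bigl(x_n\mapsto\check P(x_1,\ldots,x_n)\bigr)\cdots\bigr)\bigr).
\]
It agrees with $P$ on $X$. A family $(u_k)_{k\in I}$ in $B_X$ and an ultrafilter $\U$ on $I$ determine a point $z\in B_{X^{**}}$ by
\begin{equation}\label{eq:z}
 z(f)=\ul kf(u_k)\qquad(f\in X^*),
\end{equation}
and Goldstine's theorem shows that every point of $B_{X^{**}}$ arises in this way. For such a point the definition reads
\begin{equation}\label{eq:AB}
 \widetilde P(z)=\ul{k_1}\cdots\ul{k_n}\check P(u_{k_1},\ldots,u_{k_n}).
\end{equation}
For a bounded scalar function $\phi$ of $\bk=(k_1,\ldots,k_N)\in I^N$ we abbreviate
\[
 \Lim\phi(\bk)=\ul{k_1}\cdots\ul{k_N}\phi(k_1,\ldots,k_N).
\]
This iterated limit always exists, and it respects sums, products, moduli and non-strict inequalities.

We shall prove the following statement, whose density assertion is \cite[Theorem~2.1]{F}.

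\begin{theorem}\label{thm:main}
For every real or complex Banach space $X$ and every $n\ge1$, there is a dense $G_\delta$ subset $G$ of $\Pn$ such that each $Q\in G$ satisfies
\[
 |\widetilde Q(z)|=\norm{\widetilde Q}=\norm Q\qquad\text{for some }z\in B_{X^{**}}.
\]
In particular, the polynomials with norm attaining canonical extension are dense in $\Pn$.
\end{theorem}

Two lemmas precede the proof. Lemma~\ref{lem:means} relates $\widetilde P(z)$ to the values of $P$ at arithmetic means, and Lemma~\ref{lem:generic} provides the set $G$. The first is the averaging argument of Davie and Gamelin \cite{DG} with scalar coefficients inserted. It contains their norm preservation theorem, over either field.

\begin{lemma}\label{lem:means}
Let $(u_k)_{k\in I}$, $\U$ and $z$ be as in \eqref{eq:z}. Given functions $\lambda_1,\ldots,\lambda_N:I^N\to\K$ of modulus at most $1$, put
\begin{equation}\label{eq:mean}
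 v(\bk)=\frac1N\sum_{j=1}^N\lambda_j(\bk)\,u_{k_j}
\end{equation}
and $\mu=\frac1N\sum_{j=1}^N\Lim\lambda_j(\bk)$, so that $|\mu|\le1$. Then every $P\in\Pn$ satisfies
\begin{equation}\label{eq:DG}
 \bigl|\Lim P(v(\bk))-\mu^n\widetilde P(z)\bigr|\le\frac{n^2}N\norm{\check P}.
\end{equation}
Consequently $\norm{\widetilde P}=\norm P$.
\end{lemma}

\begin{proof}
Write $\mu_j=\Lim\lambda_j(\bk)$. By multilinearity, the difference in \eqref{eq:DG} equals
\[
 \frac1{N^n}\sum_{j_1,\ldots,j_n=1}^N\mu_{j_1}\cdots\mu_{j_n}
 \Bigl[\Lim\check P(u_{k_{j_1}},\ldots,u_{k_{j_n}})-\widetilde P(z)\Bigr].
\]
If $j_1,\ldots,j_n$ are distinct, the symmetry of $\check P$ lets us put them in increasing order, and the bracket vanishes by \eqref{eq:AB}. There are at most $\binom n2N^{n-1}$ other terms, each of modulus at most $2\norm{\check P}$. This proves \eqref{eq:DG}.

Taking all $\lambda_j=1$ and letting $N\to\infty$, we get $|\widetilde P(z)|\le\norm P$ for every $z\in B_{X^{**}}$. Since $\widetilde P$ extends $P$, their norms are equal.
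\end{proof}

For $k\in\N$, let $G_k$ be the set of those $Q\in\Pn$ for which there are $u\in S_X$, $f\in S_{X^*}$ and $\delta>0$ such that
\begin{equation}\label{eq:G}
 S_{u,f}(1/r)\bigl(M(Q,\delta)\bigr)\subseteq M(Q,1/k)\qquad(r=1,\ldots,k).
\end{equation}

\begin{lemma}\label{lem:generic}
The interior of $G_k$ is dense in $\Pn$.
\end{lemma}

\begin{proof}
Given $P\ne0$ and $0<\eps<1/(5k)$, we find an interior point $R$ of $G_k$ with $\norm{R-P}\le\eps$. Put $\alpha=\eps/(k\norm P)$ and $\delta=\min\{\eps,\alpha\eps/4\}$. Since $(1+k\alpha)\norm P=\norm P+\eps$, there is $u\in S_X$ with
\[
 (1+k\alpha)|P(u)|>\norm P+\eps-\delta .
\]
Choose $f\in S_{X^*}$ with $f(u)=1$. The polynomials $P_r=P\circ S_{u,f}(1/r)\in\Pn$ satisfy
\begin{equation}\label{eq:Pr}
 \norm{P_r}\le\norm P,\qquad P_r(u)=P(u).
\end{equation}
Define
\[
 R=P+\alpha(P_1+\cdots+P_k).
\]
By \eqref{eq:Pr}, $\norm{R-P}\le\eps$ and $\norm R\ge|R(u)|>\norm P+\eps-\delta$.

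We check \eqref{eq:G} for every $Q$ with $\norm{Q-R}<\delta$. Let $x\in M(Q,\delta)$ and $1\le r\le k$. Then $|R(x)|>\norm Q-2\delta>\norm R-3\delta$. On the other hand, $|P(x)|$ and the numbers $|P_s(x)|$, $s\ne r$, are at most $\norm P$. Hence
\begin{equation}\label{eq:squeeze}
 \norm P+\eps-4\delta<|R(x)|\le\norm P+\eps-\alpha\bigl(\norm P-|P_r(x)|\bigr),
\end{equation}
which gives $|P_r(x)|>\norm P-4\delta/\alpha\ge\norm P-\eps$. As $\norm{Q-P}<2\eps$, we conclude that
\begin{equation}\label{eq:transfer}
 |Q(S_{u,f}(1/r)x)|>|P_r(x)|-2\eps>\norm P-3\eps>\norm Q-5\eps>\norm Q-1/k .
\end{equation}
Thus $Q\in G_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be the intersection of the interiors of the sets $G_k$. By Lemma~\ref{lem:generic} and Baire's theorem, $G$ is a dense $G_\delta$ set. Fix $Q\in G$. For each $k$ choose $u_k$, $f_k$ and $\delta_k$ as in \eqref{eq:G}, and write $S_k=S_{u_k,f_k}$. Let $\U$ be a free ultrafilter on $\N$, and define $z\in B_{X^{**}}$ by \eqref{eq:z}.

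Fix $N\in\N$, and call $\bk\in\N^N$ \emph{admissible} if
\[
 k_j\ge N\quad(1\le j\le N),\qquad 1/k_j\le\delta_{k_{j-1}}\quad(2\le j\le N).
\]
For admissible $\bk$, pick any $x_0\in M(Q,\delta_{k_N})$ and set
\[
 v(\bk)=S_{k_1}\Bigl(\frac1N\Bigr)\,S_{k_2}\Bigl(\frac1{N-1}\Bigr)\cdots S_{k_N}(1)\,x_0 .
\]
By \eqref{eq:G}, the factor with index $k_j$ maps $M(Q,\delta_{k_j})$ into $M(Q,1/k_j)$, and for $j\ge2$ the latter set is contained in $M(Q,\delta_{k_{j-1}})$. Therefore
\begin{equation}\label{eq:norming}
 v(\bk)\in M(Q,1/k_1)\qquad\text{for every admissible }\bk .
\end{equation}

Let $x_r\in B_X$ be the vector obtained from $x_0$ after $r$ factors have been applied. By \eqref{eq:S},
\[
 rx_r-(r-1)x_{r-1}=f_{k_j}(x_{r-1})\,u_{k_j},\qquad j=N+1-r .
\]
Summing over $r=1,\ldots,N$ shows that $v(\bk)=x_N$ has the form \eqref{eq:mean}, with coefficients $\lambda_j(\bk)=f_{k_j}(x_{N-j})$ of modulus at most $1$. If $\bk$ is not admissible, define $v(\bk)$ by \eqref{eq:mean} with all $\lambda_j(\bk)=1$.

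Once $k_1,\ldots,k_{j-1}$ are fixed, the conditions on $k_j$ exclude only finitely many values. Since $\U$ is free, the inequality $|Q(v(\bk))|\ge\norm Q-1/k_1$ given by \eqref{eq:norming} passes to the successive limits in $k_N,\ldots,k_1$. Together with \eqref{eq:DG} and $|\mu|\le1$, this yields
\[
 \norm Q\le\bigl|\Lim Q(v(\bk))\bigr|\le|\widetilde Q(z)|+\frac{n^2}N\norm{\check Q}.
\]
The point $z$ does not depend on $N$. Letting $N\to\infty$, we obtain $\norm Q\le|\widetilde Q(z)|\le\norm{\widetilde Q}$, and $\norm{\widetilde Q}=\norm Q$ by Lemma~\ref{lem:means}.
\end{proof}

\section{Vector-valued polynomials}

Let $\PnY$ be the Banach space of continuous $n$-homogeneous polynomials from $X$ to $Y$, with the supremum norm on $B_X$. The sets $M(P,\delta)$ are defined as before, using the norm of $Y$ for the modulus. The canonical extension $\widetilde P:X^{**}\to Y^{**}$ is given by
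\[
 \widetilde P(z)(y^*)=\widetilde{y^*\circ P}(z)\qquad(z\in X^{**},\ y^*\in Y^*).
\]
Taking suprema over $z\in B_{X^{**}}$ and $y^*\in B_{Y^*}$, we see from Lemma~\ref{lem:means} that $\norm{\widetilde P}=\norm P$. The density assertion in the next theorem is \cite[Theorem~3.1]{F}.

\begin{theorem}\label{thm:vector}
For all Banach spaces $X$ and $Y$ over $\K$ and every $n\ge1$, there is a dense $G_\delta$ subset $H$ of $\PnY$ such that each $Q\in H$ satisfies
\[
 \norm{\widetilde Q(z)}=\norm{\widetilde Q}=\norm Q\qquad\text{for some }z\in B_{X^{**}}.
\]
\end{theorem}

As is pointed out in \cite{F}, one now needs a functional on $Y$ which stays fixed while the limits are taken. We obtain it by adding one summand to $R$, namely a rank-one perturbation of the kind used by Lindenstrauss \cite{L}. Let $H_k$ be the set of those $Q\in\PnY$ for which there are $u\in S_X$, $f\in S_{X^*}$, $y^*\in S_{Y^*}$ and $\delta>0$ satisfying both \eqref{eq:G} and
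\begin{equation}\label{eq:H}
 |y^*(Q(x))|>\norm Q-1/k\qquad\bigl(x\in M(Q,\delta)\bigr).
\end{equation}

\begin{lemma}\label{lem:vector}
The interior of $H_k$ is dense in $\PnY$.
\end{lemma}

\begin{proof}
Given $P\ne0$ and $0<\eps<1/(5k)$, put $\alpha=\eps/((k+1)\norm P)$ and $\delta=\min\{\eps,\alpha\eps/4\}$. Choose $u\in S_X$ with $(1+(k+1)\alpha)\norm{P(u)}>\norm P+\eps-\delta$; in particular $P(u)\ne0$. Define $f$ and $P_1,\ldots,P_k$ as in the proof of Lemma~\ref{lem:generic}. Take $y^*\in S_{Y^*}$ with $y^*(P(u))=\norm{P(u)}$, and set
\[
 P_0(x)=y^*(P(x))\,\frac{P(u)}{\norm{P(u)}},\qquad R=P+\alpha(P_0+P_1+\cdots+P_k).
\]
Then \eqref{eq:Pr} holds for $0\le r\le k$, so $\norm{R-P}\le\eps$ and $\norm R>\norm P+\eps-\delta$.

Let $\norm{Q-R}<\delta$ and $x\in M(Q,\delta)$. The triangle inequality again gives \eqref{eq:squeeze}, with norms for moduli, and hence $\norm{P_r(x)}>\norm P-\eps$ for $0\le r\le k$. For $r\ge1$ this implies \eqref{eq:G}, as in \eqref{eq:transfer}. For $r=0$ it says that $|y^*(P(x))|>\norm P-\eps$, whence $|y^*(Q(x))|>\norm P-3\eps>\norm Q-5\eps$, and \eqref{eq:H} follows. So $R$ is an interior point of $H_k$.
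\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vector}]
The intersection $H$ of the interiors of the sets $H_k$ is a dense $G_\delta$ set. Fix $Q\in H$, choose $u_k$, $f_k$, $y_k^*$ and $\delta_k$ according to the definition of $H_k$, and define $z$ by \eqref{eq:z} with a free ultrafilter on $\N$.

Fix $m,N\in\N$. The construction of the means $v(\bk)$ in the proof of Theorem~\ref{thm:main} used only \eqref{eq:G}, so \eqref{eq:mean} and \eqref{eq:norming} remain valid. If $\bk$ is admissible and $1/k_1\le\delta_m$, then $v(\bk)\in M(Q,\delta_m)$. By \eqref{eq:H}, the scalar polynomial $q=y_m^*\circ Q$ then satisfies $|q(v(\bk))|>\norm Q-1/m$. Passing to the iterated limit and applying Lemma~\ref{lem:means} to $q$, we get
\[
 \norm Q-\frac1m\le\bigl|\Lim q(v(\bk))\bigr|
 \le|\widetilde q(z)|+\frac{n^2}N\norm{\check q}
 \le\norm{\widetilde Q(z)}+\frac{n^2}N\norm{\check q}.
\]
Let $N\to\infty$ and then $m\to\infty$. This gives $\norm{\widetilde Q(z)}\ge\norm Q=\norm{\widetilde Q}$, as required.
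\end{proof}

We close by noting that homogeneity is not essential.

\begin{remark}\label{rem:nonhom}
Theorem~\ref{thm:vector} also holds in the Banach space of continuous polynomials $X\to Y$ of degree at most $n$, with the supremum norm on $B_X$, where the canonical extension is defined on each homogeneous component. To see this, replace $S_{u,f}(t)$ by the affine map $x\mapsto(1-t)x+tu$, and allow any $u\in B_X$. This map preserves $B_X$ and fixes $u$, and composing with it does not raise the degree. Hence Lemma~\ref{lem:vector} holds with the same proof. The vectors $v(\bk)$ are now the plain means $\frac1N\sum_ju_{k_j}$, so $\mu=1$, and \eqref{eq:DG}, applied to each homogeneous component, gives
\[
 \widetilde q(z)=\lim_{N\to\infty}\Lim q\Bigl(\frac1N\sum_{j=1}^Nu_{k_j}\Bigr)
\]
for every continuous scalar polynomial $q$ and every $z$ as in \eqref{eq:z}. As above, this formula yields $\norm{\widetilde Q}=\norm Q$ for all $Q$, and the norm attainment of $\widetilde Q$ for $Q\in H$.

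When $\K=\mathbb C$, the polynomials are dense in the space $\mathcal A_u(X;Y)$ of uniformly continuous maps $B_X\to Y$ which are holomorphic on the open ball. So the maps with norm attaining canonical extension are dense in $\mathcal A_u(X;Y)$ too. These two density statements were proved in \cite[Theorems~A and~B]{CM} when $X^*$ is separable with the approximation property and $Y$ is a dual space or has property $(\beta)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AcGM} M. D. Acosta, D. Garc\'ia and M. Maestre, \emph{A multilinear Lindenstrauss theorem}, J. Funct. Anal. \textbf{235} (2006), 122--136.

\bibitem{AB} R. M. Aron and P. D. Berner, \emph{A Hahn--Banach extension theorem for analytic mappings}, Bull. Soc. Math. France \textbf{106} (1978), 3--24.

\bibitem{AGM} R. M. Aron, D. Garc\'ia and M. Maestre, \emph{On norm attaining polynomials}, Publ. Res. Inst. Math. Sci. \textbf{39} (2003), 165--172.

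\bibitem{BP} E. Bishop and R. R. Phelps, \emph{A proof that every Banach space is subreflexive}, Bull. Amer. Math. Soc. \textbf{67} (1961), 97--98.

\bibitem{Bo} J. Bourgain, \emph{On dentability and the Bishop--Phelps property}, Israel J. Math. \textbf{28} (1977), 265--271.

\bibitem{CLM} D. Carando, S. Lassalle and M. Mazzitelli, \emph{On the polynomial Lindenstrauss theorem}, J. Funct. Anal. \textbf{263} (2012), 1809--1824.

\bibitem{CM} D. Carando and M. Mazzitelli, \emph{Bounded holomorphic functions attaining their norms in the bidual}, Publ. Res. Inst. Math. Sci. \textbf{51} (2015), 489--512.

\bibitem{CLS} Y. S. Choi, H. J. Lee and H. G. Song, \emph{Bishop's theorem and differentiability of a subspace of $C_b(K)$}, Israel J. Math. \textbf{180} (2010), 93--118.

\bibitem{DG} A. M. Davie and T. W. Gamelin, \emph{A theorem on polynomial-star approximation}, Proc. Amer. Math. Soc. \textbf{106} (1989), 351--356.

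\bibitem{Di} S. Dineen, \emph{Complex Analysis on Infinite Dimensional Spaces}, Springer, London, 1999.

\bibitem{F} J. Falc\'o, \emph{Density of polynomials whose Aron--Berner extensions attain their norms}, preprint (2026), arXiv:2610.18117.

\bibitem{JSP} M. Jim\'enez-Sevilla and R. Pay\'a, \emph{Norm attaining multilinear forms and polynomials on preduals of Lorentz sequence spaces}, Studia Math. \textbf{127} (1998), 99--112.

\bibitem{JMR} M. Jung, M. Mart\'in and A. Rueda Zoca, \emph{Residuality in the set of norm attaining operators between Banach spaces}, J. Funct. Anal. \textbf{284} (2023), 109746; arXiv:2203.04023.

\bibitem{L} J. Lindenstrauss, \emph{On operators which attain their norm}, Israel J. Math. \textbf{1} (1963), 139--148.

\bibitem{PZ} R. A. Poliquin and V. E. Zizler, \emph{Optimization of convex functions on $w^*$-compact sets}, Manuscripta Math. \textbf{68} (1990), 249--270.

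\end{thebibliography}

\end{document}
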